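\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{Lower Bounds for the Reconfiguration of Basis Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamidoune conjectured that two compatible basis pairs of a rank-$r$ matroid are at most $r$ symmetric exchanges apart. B\'erczi, J\'anosik and M\'atrav\"olgyi proposed the bound $(k-1)\cdot r$ for sequences of $k$ bases. Larson's recent counterexample to White's conjecture refutes the case $k=2$ for binary matroids, but it does not address the classes in which exchange distances are known to be finite. We show that the bound $(k-1)\cdot r$ is false for every $k\geq 3$, already for planar graphs and for transversal matroids. The graphs are wheels with $k-1$ parallel copies of each spoke, and we determine their largest exchange distance to be $(k-2/k)\cdot r+O(k)$. The same graphs give a negative answer to the question whether symmetric exchanges can be used for efficient sampling: the resulting random walk needs exponential time to mix, even for two spanning trees of an ordinary wheel. For $k\geq 3$, this remains true if each step may resample all but one of the $k$ trees.
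\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\cX=(X_1,\dots,X_k)$ be a sequence of bases of a matroid. A \emph{symmetric exchange} picks elements $e\in X_i-X_j$ and $f\in X_j-X_i$ for which $X_i-e+f$ and $X_j-f+e$ are bases, and puts these two sets in place of $X_i$ and $X_j$. Two sequences of the same length are \emph{compatible} if they use every element the same number of times. Their \emph{exchange distance} is the least number of symmetric exchanges that turns one into the other, and is infinite if this cannot be done.

White~\cite{white} conjectured that compatible sequences are always at finite distance. Larson~\cite{larson} disproved this with two basis pairs of a binary matroid of rank nine. However, the statement is true in many important classes, including graphic~\cite{blasiak}, strongly base orderable~\cite{lasonmichalek} and regular matroids~\cite{bms,ercan}. In these classes the remaining question is how large the distance can be. For pairs, an answer was suggested by Hamidoune, see~\cite{cordovil}.

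\begin{conj}[Hamidoune]\label{conj:ham}
Compatible basis pairs of a rank-$r$ matroid have exchange distance at most $r$.
\end{conj}

Applied to the pairs $(X_1,X_2)$ and $(X_2,X_1)$, this is the serial exchange conjecture of Gabow~\cite{gabow}. An extension to longer sequences was put forward in~\cite[Section~4.2]{bjm}.

\begin{conj}[B\'erczi, J\'anosik and M\'atrav\"olgyi]\label{conj:bjm}
Compatible sequences of $k$ bases of a rank-$r$ matroid have exchange distance at most $(k-1)\cdot r$.
\end{conj}

The proposed value is natural. For a direct sum of $r$ parallel classes of size $k$, the task is to sort $r$ independent permutations of $k$ objects, and each of them may need $k-1$ transpositions. Larson's example refutes the case $k=2$, but it yields no infinite distances for longer sequences: Ercan~\cite{ercan} proved that in that matroid all compatible sequences of length at least three are connected. In this paper we show that Conjecture~\ref{conj:bjm} fails for every $k\geq 3$, in two of the best understood classes of matroids.

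\subsection{The Role of Short Exchange Sequences}
\label{sec:motivation}

Consider the graph whose vertices are the sequences compatible with a given one, and whose edges are the symmetric exchanges. White's conjecture asks whether this graph is connected. Applications need more than connectivity.

\subsubsection*{Reconfiguration}

The diameter of the graph is a lower bound on the worst-case output length of any algorithm that lists an exchange sequence. The known upper bounds for graphic and regular matroids are polynomial but not linear in the rank, and Conjectures~\ref{conj:ham} and~\ref{conj:bjm} describe what an optimal algorithm was expected to achieve.

\subsubsection*{Sampling}

The partitions of the ground set into two bases are the common bases of a matroid and its dual. B\'erczi, M\'atrav\"olgyi and Schwarcz~\cite{bms} pointed out that connectivity under symmetric exchanges provides a natural random walk on these common bases, and listed sampling among the motivations for White's conjecture. Such a walk is useful only if it mixes quickly, which requires the graph to have no narrow cuts.

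\subsection{Our Results}
\label{sec:results}

For $k\geq 2$ and $n\geq 3$, let $W_{n,k}$ be the wheel with $n$ rim vertices in which every spoke is replaced by $k-1$ parallel edges. This is a planar graph with $k\cdot n$ edges, and its graphic matroid has rank $n$. Any two ordered partitions of its edge set into $k$ spanning trees are compatible. Our main theorem determines their largest distance up to an additive term that does not depend on $n$.

\begin{thm}\label{thm:diam}
Let $k\geq 2$, and let $n\geq 6$ be divisible by $k$. The largest exchange distance $\Delta$ between two ordered partitions of $W_{n,k}$ into $k$ spanning trees satisfies
\[
\Bigl(k-\frac{2}{k}\Bigr)\cdot n-6k-2\ \leq\ \Delta\ \leq\ \Bigl(k-\frac{2}{k}\Bigr)\cdot n+7 .
\]
\end{thm}

The coefficient $k-2/k$ equals $k-1$ for $k=2$ and is larger for every $k\geq 3$. For example, $W_{63,3}$ has two partitions at distance at least $127$, while Conjecture~\ref{conj:bjm} predicts at most $126$. The lower bound also carries over to two further classes.

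\begin{thm}\label{thm:classes}
For every $k\geq 3$, Conjecture~\ref{conj:bjm} is false in each of the following classes: graphic matroids of planar graphs, graphic matroids of simple graphs, and transversal matroids. Each class contains matroids of arbitrarily large rank $r$ with compatible sequences of $k$ bases at distance at least $(k-2/k)\cdot r-O(k^2)$.
\end{thm}

Transversal matroids are strongly base orderable, so they satisfy Conjecture~\ref{conj:ham}, see~\cite{bmsweighted}. Hence they form a class in which the conjectured bound is a theorem for two bases and false for three.

Our last result concerns sampling. It applies to any choice of transition probabilities, and to steps that are much larger than a symmetric exchange.

\begin{thm}\label{thm:mixing}
Consider a Markov chain on the ordered partitions of $W_{n,k}$ into $k$ spanning trees for which the uniform distribution is stationary.
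\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If every transition leaves at least one of the $k$ trees unchanged, then $\tmix\geq \frac{1}{4k}\cdot\bigl(\frac{k}{k-1}\bigr)^n$.
\item Let $0<\varepsilon<1-1/k$ and $n\geq 2/\varepsilon$. If every transition moves at most $(1-1/k-\varepsilon)\cdot n$ edges to a different tree, then $\tmix\geq \frac14\cdot\exp(\varepsilon^2 n/2)$.
\end{enumerate}
\end{thm}

In particular, the symmetric exchange walk on pairs of disjoint spanning trees is exponentially slow on ordinary wheels, although the diameter there is at most the rank~\cite{bmsweighted}.

These results fall short of the central open problems of the area. We do not settle Gabow's conjecture, the quadratic generation of matroid toric ideals, or Conjecture~\ref{conj:ham} for graphic matroids. We also do not improve any general upper bound on the exchange distance.

\subsection{Overview of Techniques}
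\label{sec:techniques}

\paragraph{Two Directions}

Regard a partition as a coloring of the edges with $k$ colors. The spokes at a rim vertex use all colors but one, which we call the \emph{gap} of the vertex. The gap reappears on one of the two rim edges at the vertex, and this happens on the same side at every vertex. A partition is therefore described by a direction of the rim and a permutation of the colors at each rim vertex. An exchange can reverse the direction only if the gaps form two monochromatic arcs.

\paragraph{The Cost of a Detour}

We take two partitions of opposite directions with the same, periodic gaps, and shift the colors of the spokes cyclically at every vertex. A single vertex could be fixed with $k-2$ transpositions. However, the direction has to be reversed at some point, and at that moment all but about $n/k$ vertices have the wrong gap. Each of them then needs $k$ transpositions. This gives the value $(k-2/k)\cdot n$.

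\paragraph{Amortizing the Reversals}

The count above is not yet a proof, since an exchange that reverses the direction can perform transpositions at two vertices at once, and there may be many such exchanges. The main step is to show that this brings no lasting gain. Consecutive reversals move the ends of the arcs in opposite directions, and we use this to charge the savings to transpositions that are wasted.

\subsection{Related Work}
\label{sec:related}

Connectivity for pairs of spanning trees is due to Farber, Richter and Shank~\cite{frs}, and for longer sequences to Blasiak~\cite{blasiak}. For basis pairs of regular matroids, the bound $2\cdot r^2$ and Gabow's conjecture were proved in~\cite{bms}. For sequences of $k$ bases, the distance is $O(k\cdot r^4)$ in graphic matroids~\cite{polygraphic}, and at most $r+3(k-2)(r+1)$ in split matroids by a result of Bai and Zhang~\cite{baizhang}.

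The closest earlier work is~\cite{bmsweighted}, where a weighted form of Conjecture~\ref{conj:ham} is verified for strongly base orderable matroids, split matroids, spikes and wheels. The division of the partitions of an ordinary wheel into two classes according to the orientation of the rim appears there, and Section~\ref{sec:structure} extends it to $k$ trees. The proof of Theorem~\ref{thm:mixing} uses the standard bottleneck argument, see~\cite[Chapter~7]{levinperes}.

Common bases of two matroids can be approximately counted in randomized polynomial time by recent results~\cite{openai,chenliu}. Theorem~\ref{thm:mixing} is thus a statement about a natural family of Markov chains, and not about the complexity of the underlying problem.

\paragraph{Paper Organization}

Section~\ref{sec:prelim} fixes notation and collects the facts we need on permutations. Section~\ref{sec:structure} describes the partitions of $W_{n,k}$ and the exchanges between them. Theorems~\ref{thm:diam} and~\ref{thm:classes} are proved in Section~\ref{sec:distance}, and Theorem~\ref{thm:mixing} in Section~\ref{sec:mixing}. Section~\ref{sec:conc} lists open problems.

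\section{Preliminaries}
\label{sec:prelim}

\paragraph{Graphs and Matroids}

We write $[k]=\{1,\dots,k\}$. The graph $W_{n,k}$ has a hub $h$ and rim vertices $v_i$ for $i\in\bZ_n$. Its edges are the \emph{rim edges} $e_i=v_iv_{i+1}$ and the \emph{spokes} $s_i^1,\dots,s_i^{k-1}$ joining $v_i$ to $h$. We consider two matroids of rank $n$ on these edges. The first is the graphic matroid $M$. The second is the transversal matroid $M^\circ$, whose bases are the sets that can be matched bijectively to the rim vertices so that each edge is incident to its vertex. Every spanning tree is a basis of $M^\circ$: match each rim vertex to the first edge of its path to $h$.

A \emph{partition} of $M$ or $M^\circ$ is an ordered partition of the edge set into $k$ bases. We identify it with the coloring that gives color $j$ to the edges of the $j$th basis. Two partitions are \emph{adjacent} if they differ by a symmetric exchange, that is, if one is obtained from the other by swapping the colors of two differently colored edges. An \emph{exchange sequence} is a sequence of partitions in which consecutive members are adjacent, and its \emph{length} is the number of steps. Every exchange sequence of $M$ is also one of $M^\circ$.

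\paragraph{Permutations}

An \emph{arrangement} is a bijection $\pi\colon\{0,1,\dots,k-1\}\to[k]$, and its \emph{gap} is $\pi(0)$. A \emph{transposition} swaps the values at two positions. Let $d(\pi,\pi')$ be the least number of transpositions that turns $\pi$ into $\pi'$. It is classical that $d(\pi,\pi')$ equals $k$ minus the number of cycles of $\pi^{-1}\pi'$, and that applying a transposition to $\pi$ changes this value by exactly one.

An \emph{excursion} is a walk by transpositions that starts and ends with the same gap, and has a different gap at some time in between.

\begin{lem}\label{lem:excursion}
An excursion from $\pi$ to $\pi'$ has length at least $d(\pi,\pi')+2$.
\end{lem}
\begin{proof}
Form a multigraph on the $k$ positions with one edge for each transposition of the walk. Every cycle of $\pi^{-1}\pi'$ lies in a single component. Position $0$ is a cycle on its own, but it is not an isolated vertex. Hence there are fewer components than cycles, and so the number of edges is greater than $d(\pi,\pi')$. The length of the walk has the same parity as $d(\pi,\pi')$, and the lemma follows.
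\end{proof}

\paragraph{Markov Chains}

For a Markov chain with transition matrix $P$ and uniform stationary distribution, the \emph{mixing time} $\tmix$ is the least $t$ such that $P^t(x,\cdot)$ is within total variation distance $1/4$ of the uniform distribution for every state $x$. It is infinite if there is no such $t$.

\section{Partitions of Wheels with Parallel Spokes}
\label{sec:structure}

\subsection{Directions and Gaps}

In a partition $\cX$ of $M^\circ$, the spokes at $v_i$ have distinct colors. Let $m_i$ be the color that they miss. The \emph{arrangement of $\cX$ at $i$} is given by $\pi_i(0)=m_i$ and by letting $\pi_i(j)$ be the color of $s_i^j$ for $1\leq j\leq k-1$. We call $m=(m_i)_{i\in\bZ_n}$ the \emph{gap word} of $\cX$. An index $i$ is a \emph{break} if $m_i\neq m_{i-1}$. Note that a nonconstant gap word has at least two breaks.

We call $\cX$ \emph{forward} if $e_i$ has color $m_i$ for every $i$, and \emph{backward} if $e_{i-1}$ has color $m_i$ for every $i$.

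\begin{lem}\label{lem:states}
Every partition of $M^\circ$ is forward or backward, and it is both exactly when its gap word is constant. For any arrangements $(\pi_i)_{i\in\bZ_n}$, there is a unique forward and a unique backward partition of $M^\circ$ with these arrangements. The partitions of $M$ are the partitions of $M^\circ$ with a nonconstant gap word.
\end{lem}
\begin{proof}
Match each of the $k$ bases to the rim vertices. Then $v_i$ receives one edge of each color. It receives all of its $k-1$ spokes, and therefore exactly one rim edge, whose color is $m_i$. If $e_i$ is matched to $v_i$, then $e_{i-1}$ must be matched to $v_{i-1}$. Thus either every $e_i$ is matched to $v_i$, or every $e_i$ is matched to $v_{i+1}$. Both resulting conditions hold if and only if $m_i=m_{i+1}$ for all $i$.

Conversely, arrangements and a direction determine a coloring together with an assignment of one edge of each color to each rim vertex. So every color class is a basis of $M^\circ$. Starting from any rim vertex and following the assigned edges of color $j$, we reach $h$ unless the whole rim has color $j$. As each class has $n$ edges, all classes are spanning trees exactly when the gap word is nonconstant.
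\end{proof}

\subsection{Exchanges}

A step of an exchange sequence is \emph{local} if the two partitions are both forward or both backward. Otherwise it is a \emph{reversal}. In a reversal both gap words are nonconstant, and the two partitions have opposite directions.

\begin{lem}\label{lem:local}
Two forward partitions are adjacent if and only if their arrangements differ at exactly one index, and there by a single transposition. The same holds for two backward partitions.
\end{lem}
\begin{proof}
Divide the edges into the groups $\{e_i,s_i^1,\dots,s_i^{k-1}\}$. In a forward partition every group contains each color once. Swapping two different colors preserves this property if and only if the two edges lie in the same group, and such swaps are the transpositions of a single arrangement. For backward partitions, use $e_{i-1}$ in place of $e_i$.
\end{proof}

\begin{lem}\label{lem:reversal}
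Let $\cX$ be a forward and $\cX'$ a backward partition, with arrangements $\pi_i,\pi_i'$ and nonconstant gap words $m,m'$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item The number of breaks of $m$ is at most the number of edges colored differently in $\cX$ and $\cX'$.\label{it:breaks}
\item If $\cX$ and $\cX'$ are adjacent, then $m$ has exactly two breaks, and $\pi'_i=\pi_i$ at every other index. At a break $i$, either $\pi_i'=\pi_i$, or $\pi'_i$ differs from $\pi_i$ by one transposition and $m'_i=m_{i-1}$.\label{it:shift}
\item If $\pi_i'=\pi_i$ for every $i$ and all but one of the gaps are equal, then $\cX$ and $\cX'$ are adjacent.\label{it:exists}
\end{enumerate}
\end{lem}
\begin{proof}
The sets $Q_i=\{e_{i-1},s_i^1,\dots,s_i^{k-1}\}$ partition the edges. The color of $e_{i-1}$ is $m_{i-1}$ in $\cX$ and $m_i'$ in $\cX'$. If no edge of $Q_i$ changes color, then $\pi'_i=\pi_i$ and $m_i=m_i'=m_{i-1}$. So $Q_i$ contains a recolored edge for every break $i$, which proves~\ref{it:breaks}.

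If only two edges are recolored, then it follows that there are exactly two breaks, that $Q_i$ contains exactly one recolored edge for each break $i$, and that the other sets $Q_i$ contain none. If the recolored edge of $Q_i$ is $e_{i-1}$, then $\pi_i'=\pi_i$. If it is a spoke, then its new color can only be $m_i$, so $\pi_i$ changes by one transposition. In this case $e_{i-1}$ keeps its color, and hence $m_i'=m_{i-1}$. This proves~\ref{it:shift}.

For~\ref{it:exists}, let $i$ be the index with the exceptional gap. Then $\cX'$ arises from $\cX$ by swapping the colors of $e_{i-1}$ and $e_i$.
\end{proof}

In words, both gap words of a reversal consist of two monochromatic arcs. When passing from the forward to the backward partition, each of the two breaks either stays where it is or advances by one, and each advancing break corresponds to one transposition.

\section{Bounding the Exchange Distance}
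\label{sec:distance}

For partitions $\cX$ and $\cX'$ with arrangements $\pi_i$ and $\pi_i'$, define
\[
D(\cX,\cX')=\sum_{i\in\bZ_n} d(\pi_i,\pi_i').
\]
This function satisfies the triangle inequality. By Lemmas~\ref{lem:local} and~\ref{lem:reversal}, a local step performs one transposition, and a reversal performs at most two.

\subsection{Amortizing the Reversals}

The next lemma shows that, over a short stretch of an exchange sequence, reversals save at most two steps in total.

\begin{lem}\label{lem:window}
Let $\cX_0,\dots,\cX_t$ be an exchange sequence of $M^\circ$ with $2t<n$, in which $\cX_1,\dots,\cX_{t-1}$ have nonconstant gap words. Then $D(\cX_0,\cX_t)\leq t+2$.
\end{lem}
\begin{proof}
Since $2t<n$, some arrangement is the same in all of the partitions. By rotating the wheel, we may assume that its index is $0$. Let $q$ be its gap, and identify the other indices with $1,\dots,n-1$.

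Immediately before and after a reversal, the indices whose gap differs from $q$ form a nonempty interval $[\ell,u]\subseteq\{1,\dots,n-1\}$. Call a reversal \emph{positive} if it leads from a forward to a backward partition, and \emph{negative} otherwise. By Lemma~\ref{lem:reversal}\ref{it:shift}, in a positive reversal each of $\ell$ and $u$ stays fixed or increases by one, and in a negative reversal each of them stays fixed or decreases by one. The number of transpositions performed equals the number of endpoints that move.

Number the reversals in order of time. Their signs alternate, because local steps between partitions with nonconstant gap words preserve the direction. Let $\lambda_j=1$ if the left endpoint moves in the $j$th reversal and $\lambda_j=0$ otherwise, and define $\rho_j$ in the same way for the right endpoint. The total number of transpositions in the sequence is
\begin{equation}\label{eq:total}
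L=t+\sum_j(\lambda_j+\rho_j-1).
\end{equation}

A \emph{left pair} consists of a negative reversal and the reversal following it. The left pairs are disjoint and cover all but at most two of the reversals. Call a left pair \emph{active} if the left endpoint moves in both of its reversals, and let $a$ be the number of active left pairs. An active pair contributes $2$ to $\sum_j(2\lambda_j-1)$, and any other pair contributes at most $0$. Hence $\sum_j(2\lambda_j-1)\leq 2a+2$. Similarly, a \emph{right pair} consists of a positive reversal and the reversal following it, and is active if the right endpoint moves in both. If $b$ is the number of active right pairs, then $\sum_j(2\rho_j-1)\leq 2b+2$. Together with~\eqref{eq:total}, these inequalities give
\begin{equation}\label{eq:gain}
L\leq t+a+b+2\leq t+2\cdot\max\{a,b\}+2.
\end{equation}

We claim that some arrangement makes an excursion during every active left pair, that is, between the moment just before its first reversal and the moment just after its second one. Suppose that the first reversal moves the left endpoint from $x+1$ to $x$, and the second moves it from $y$ to $y+1$. Before the first reversal, all of the indices $1,\dots,x$ have gap $q$.
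\begin{itemize}\itemsep0em
\item If $y\leq x$, then the gap at $y$ equals $q$ before the first reversal, differs from $q$ just before the second one, and equals $q$ after it.
\item If $y>x$, then the gap at $x$ equals $q$ before the first reversal, differs from $q$ just after it, and equals $q$ just before the second one.
\end{itemize}
This proves the claim. The same argument, with the order of the indices reversed, gives an excursion during every active right pair.

Different left pairs occupy disjoint sets of steps, and so do different right pairs. Using the kind that has more active pairs, we find $\max\{a,b\}$ excursions, no two of which share a step. By Lemma~\ref{lem:excursion}, each of them can be replaced by a walk with the same ends that is shorter by at least two. Therefore $D(\cX_0,\cX_t)\leq L-2\cdot\max\{a,b\}$, and the lemma follows from~\eqref{eq:gain}.
\end{proof}

For the transversal matroid we also have to allow constant gap words, at which the direction can change without a reversal.

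\begin{lem}\label{lem:window2}
Every exchange sequence $\cX_0,\dots,\cX_t$ of $M^\circ$ with $2t<n$ satisfies $D(\cX_0,\cX_t)\leq t+4$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:window}, we may assume that some gap word is constant. Let $\cX_f$ and $\cX_g$ be the first and the last partition with this property. Lemma~\ref{lem:window} gives $D(\cX_0,\cX_f)\leq f+2$ and $D(\cX_g,\cX_t)\leq t-g+2$, so it suffices to show that $D(\cX_f,\cX_g)\leq g-f$.

As before, some arrangement never changes. If its gap is $q$, then all gaps of $\cX_f$ and $\cX_g$ equal $q$. Let $N$ be the number of steps between $\cX_f$ and $\cX_g$ that perform two transpositions, so that at most $g-f+N$ transpositions are performed in total. Each of these $N$ steps is a reversal in which both breaks move, and so it changes some gap from $q$ to another color. That gap returns to $q$ by time $g$, and its first return completes an excursion. No transposition belongs to two of these $N$ excursions. By Lemma~\ref{lem:excursion}, $D(\cX_f,\cX_g)\leq g-f+N-2N\leq g-f$.
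\end{proof}

\subsection{The Lower Bound}
\label{sec:lower}

Let $n\geq 6$ be divisible by $k$. Let $\cX$ be a forward partition whose gaps satisfy $m_i\equiv i\pmod k$. Let $\cY$ be the backward partition with the same gaps in which the colors of the $k-1$ spokes are shifted cyclically at every rim vertex. The common gap word is nonconstant, so both are partitions of $M$. If $\pi_i$ and $\pi_i'$ denote their arrangements, then $\pi_i^{-1}\pi_i'$ has two cycles, and so $d(\pi_i,\pi_i')=k-2$.

\begin{lem}\label{lem:detour}
If the gap word of a partition $\cZ$ has at most two breaks, then
\[
D(\cX,\cZ)+D(\cZ,\cY)\geq\Bigl(k-\frac2k\Bigr)\cdot n-2 .
\]
\end{lem}
\begin{proof}
The gap word of $\cZ$ consists of at most two monochromatic arcs. On an arc of length $p$, it agrees with the gap word of $\cX$ at no more than $\lceil p/k\rceil<p/k+1$ indices. As $n/k$ is an integer, the two words agree at no more than $n/k+1$ indices in total. Each of these indices contributes at least $k-2$ to the left-hand side. At any other index, a walk from $\pi_i$ to $\pi_i'$ through the arrangement of $\cZ$ is an excursion, so that index contributes at least $k$ by Lemma~\ref{lem:excursion}. The sum is thus at least $k\cdot n-2\cdot(n/k+1)$.
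\end{proof}

\begin{lem}\label{lem:lower}
The exchange distance of $\cX$ and $\cY$ is at least $(k-2/k)\cdot n-6k-2$ in $M$, and at least $(k-2/k)\cdot n-12k-2$ in $M^\circ$.
\end{lem}
\begin{proof}
Consider an exchange sequence of length $T$ from $\cX$ to $\cY$. We may assume that $T\leq k\cdot n$. Since $\cY$ is not forward, there is a first partition $\cZ$ in the sequence that has a constant gap word or is followed by a reversal. Suppose that it is reached after $t$ steps. All of these steps are local steps between forward partitions, so $D(\cX,\cZ)\leq t$. By Lemma~\ref{lem:reversal}\ref{it:shift}, the gap word of $\cZ$ has at most two breaks.

Cut the remaining $T-t$ steps into consecutive pieces of length at most $\lfloor(n-1)/2\rfloor$. Since $\lfloor(n-1)/2\rfloor\geq n/3$ for $n\geq 6$, at most $3k$ pieces are needed. If the sequence is one of $M$, then all gap words are nonconstant, and applying Lemma~\ref{lem:window} to each piece gives $D(\cZ,\cY)\leq T-t+6k$. For $M^\circ$, Lemma~\ref{lem:window2} gives $D(\cZ,\cY)\leq T-t+12k$. Both bounds now follow from Lemma~\ref{lem:detour}.
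\end{proof}

\subsection{The Upper Bound}

\begin{lem}\label{lem:same}
Let $n\geq 6$, and let $\cX$ and $\cY$ be partitions of $M$ with the same direction. Then their exchange distance in $M$ is at most $D(\cX,\cY)+2$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:states} and~\ref{lem:local}, we may apply transpositions one at a time, as long as the gap word stays nonconstant. Choose two indices with different gaps in $\cX$, and two indices with different gaps in $\cY$. Let $i$ and $j$ be two further indices, distinct from all of these. If the gaps of $\cX$ at $i$ and $j$ agree, then apply one transposition at $i$ to make them differ. Next, bring all arrangements other than those at $i$ and $j$ to their targets along shortest walks. Finally, do the same at $i$ and $j$. In each of the three phases, two indices with different gaps are left untouched. The first phase uses at most one step, and increases the remaining value of $D$ by at most one.
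\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
The lower bound is part of Lemma~\ref{lem:lower}. For the upper bound, let $\cX$ and $\cY$ be arbitrary partitions of $M$, with arrangements $\pi_i$ and $\pi_i'$. If they have the same direction, then their distance is at most $(k-1)\cdot n+2\leq(k-2/k)\cdot n+2$ by Lemma~\ref{lem:same}. So assume that $\cX$ is forward and $\cY$ is backward.

For a color $z$, let $\pi_i^z$ be the arrangement with gap $z$ that is obtained from $\pi_i$ by at most one transposition, and put $c_i(z)=d(\pi_i,\pi_i^z)+d(\pi_i^z,\pi_i')$. If $d(\pi_i,\pi_i')=k-1$, then every transposition decreases the distance, and so $c_i(z)=k-1$ for all $z$. Otherwise $c_i(z)\leq k-2$ when $z$ is the gap of $\pi_i$, and $c_i(z)\leq k$ for the other colors. In both cases, the average of $c_i(z)$ over the $k$ colors is at most $k-2/k$. Hence there is a color $z$ with $\sum_i c_i(z)\leq(k-2/k)\cdot n$.

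Take the arrangements $\pi_i^z$, and change the gap at index $0$ by one more transposition. Let $\cZ^+$ and $\cZ^-$ be the forward and the backward partition with the resulting arrangements. Both are partitions of $M$, they are adjacent by Lemma~\ref{lem:reversal}\ref{it:exists}, and $D(\cX,\cZ^+)+D(\cZ^-,\cY)\leq(k-2/k)\cdot n+2$. Applying Lemma~\ref{lem:same} twice, we get an exchange sequence from $\cX$ to $\cY$ of length at most $(k-2/k)\cdot n+7$.
\end{proof}

\subsection{Simple Graphs and Transversal Matroids}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
For planar graphs and for transversal matroids, apply Lemma~\ref{lem:lower} to $M$ and $M^\circ$, both of which have rank $n$.

For simple graphs, replace the hub of $W_{n,k}$ by a complete graph $K$ on $2k$ vertices, and attach the $k-1$ spokes of each rim vertex to distinct vertices of $K$. The resulting graph $G$ is simple and has rank $r=n+2k-1$. A spanning tree of $G$ contains at most $2k-1$ of the $k\cdot(2k-1)$ edges of $K$. Hence, in every partition of $G$ into $k$ spanning trees, each tree contains a spanning tree of $K$. Contracting $K$ therefore maps partitions of $G$ to partitions of $W_{n,k}$. Moreover, a symmetric exchange swaps either two edges of $K$ or two edges outside $K$, so the contraction does not increase distances.

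The graph $K$ can be decomposed into $k$ Hamiltonian paths. Adding such a decomposition to the partitions $\cX$ and $\cY$ of Section~\ref{sec:lower}, we obtain two partitions of $G$ at distance at least $(k-2/k)\cdot(r-2k+1)-6k-2$.

Since $k-2/k>k-1$ for $k\geq 3$, all three bounds exceed $(k-1)\cdot r$ when $n$ is large.
\end{proof}

\section{Bounding the Mixing Time}
\label{sec:mixing}

The two directions also define a narrow cut in the space of partitions.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $\Omega$ be the set of partitions of $M$. By Lemma~\ref{lem:states}, it splits into the set $\Omega^+$ of forward and the set $\Omega^-$ of backward partitions, and these have the same size. Let $\partial\subseteq\Omega^+$ consist of the states from which the chain can reach $\Omega^-$ in one step, and suppose that $|\partial|\leq\beta\cdot|\Omega^+|$ for some $\beta>0$. We first show that $\tmix\geq 1/(4\beta)$.

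Start the chain from the uniform distribution on $\Omega^+$. This distribution is pointwise at most twice the stationary one, and so the same holds at all later times. Thus the chain is in $\partial$ with probability at most $\beta$ at any given time, and it leaves $\Omega^+$ within $t$ steps with probability at most $t\cdot\beta$. Consequently $P^t(x,\Omega^-)\leq t\cdot\beta$ for some state $x$. As $\Omega^-$ has stationary probability $1/2$, the chain is not mixed at any time $t<1/(4\beta)$.

It remains to find $\beta$. The gap word of a uniformly random member of $\Omega^+$ is uniform among the nonconstant words. Both of the events considered below contain all constant words. Hence we can only increase their probability by treating the gaps as independent uniformly random colors.

For (a), suppose that a forward and a backward partition have the same tree of color $j$. The set $A$ of indices with gap $j$ is determined by the spokes of that tree, so it is the same for both partitions. The rim edges of the tree are $\{e_i\mid i\in A\}$ in the first partition and $\{e_{i-1}\mid i\in A\}$ in the second. So $A$ is invariant under rotation. It is not all of $\bZ_n$, and therefore it is empty. This shows that the gap word of every state in $\partial$ misses some color, and we may take $\beta=k\cdot(1-1/k)^n$.

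For (b), Lemma~\ref{lem:reversal}\ref{it:breaks} shows that the gap word of every state in $\partial$ has at most $(1-1/k-\varepsilon)\cdot n$ breaks. For independent uniform gaps, the number of breaks among the indices $1,\dots,n-1$ is binomial with parameters $n-1$ and $1-1/k$. Its mean exceeds the above threshold by at least $\varepsilon n-1\geq\varepsilon n/2$. By Hoeffding's inequality~\cite{hoeffding}, we may take $\beta=\exp(-\varepsilon^2n/2)$.
\end{proof}

\begin{rem}
For a chain that moves by single symmetric exchanges, every state in $\partial$ has exactly two breaks. There are $k(k-1)\binom n2$ such gap words among the $k^n-k$ nonconstant ones. For two spanning trees of an ordinary wheel, this gives $\tmix\geq(2^n-2)/(4n(n-1))$.
\end{rem}

\section{Conclusions}
\label{sec:conc}

We showed that the conjectured bound $(k-1)\cdot r$ on the exchange distance fails for every $k\geq 3$, and that connectivity under symmetric exchanges does not lead to rapid mixing. Both statements come from the same obstruction: reversing the direction of the rim forces almost all rim vertices to agree with their neighbors on a color. For two bases, choosing that color at random costs exactly what Hamidoune's bound allows. For three or more bases it costs more.

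The following problems remain open.

\begin{enumerate}\itemsep0em
\item Does Conjecture~\ref{conj:ham} hold for graphic or regular matroids? By Theorem~\ref{thm:classes}, a proof would have to use an argument specific to two bases.
\item Is the exchange distance of compatible sequences of $k$ bases of a graphic matroid $O(k\cdot r)$? Theorem~\ref{thm:diam} does not exclude the bound $k\cdot r$.
\item For which graphs does the symmetric exchange walk mix in polynomial time? Theorem~\ref{thm:mixing} shows that a minor-closed class on which it always does must exclude some wheel.
\end{enumerate}

\end{document}
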